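\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hom}{\mathcal D}

\title{Convex bodies with infinitely many homothetic floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex body in $\R^n$, $n\ge2$, which is homothetic to infinitely many of its convex floating bodies is an ellipsoid. No symmetry or smoothness is assumed, and the centers of homothety may vary. In particular, homothety on an interval of cap volumes characterizes ellipsoids in every dimension. A concavity property of Ulam floating bodies shows that the boundary is smooth, and a Fourier analytic argument then shows that it is quasianalytic.
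\end{abstract}

\maketitle

\section{Introduction}

\subsection{Floating bodies}

Let $K$ be a convex body in $\R^n$, $n\ge2$, of volume $|K|$. In this paper we show that, unless $K$ is an ellipsoid, only finitely many of its floating bodies have the same shape as $K$.

For $\xi\ne0$ and $s\in\R$ put
\[
V(\xi,s)=\big|K\cap\{y:\ip y\xi\ge s\}\big| .
\]
For $0<\delta<|K|$ define $q(\xi,\delta)$ by $V(\xi,q(\xi,\delta))=\delta$. Let $\mathcal C(\xi,\delta)$ be the corresponding cap of volume $\delta$, and $c(\xi,\delta)$ its barycenter. The \emph{convex floating body}, introduced in \cite{BL,SW90}, is
\[
K_\delta=\bigcap_{\xi\in\Sph}\{x:\ip x\xi\le q(\xi,\delta)\}.
\]
The barycenters $c(\xi,\delta)$ form the boundary of another convex body, the \emph{Ulam floating body} $\mathrm M_\delta(K)$ of \cite{HSW}. By \cite[Proposition 2.1]{HSW}, its support function is $h_{\mathrm M_\delta(K)}(\xi)=\ip{c(\xi,\delta)}\xi$.

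\subsection{The homothety conjecture}

Consider the set
\[
\Hom(K)=\{\delta>0: K_\delta=\lambda K+a\ \text{ for some }\lambda>0,\ a\in\R^n\}.
\]
For an ellipsoid it is the interval $(0,|K|/2)$. The homothety conjecture of Sch\"utt and Werner \cite{SW94} asserts that $\Hom(K)$ is empty for every other convex body; see also \cite[Section 8.3]{NSW}.

The first results concerned small caps. Sch\"utt and Werner showed that $K$ is an ellipsoid if it is homothetic to $K_\delta$, with a common center, along a sequence $\delta\to0$. Stancu \cite{St06}, for smooth bodies, and Werner and Ye \cite{WY}, in general, showed that one $\delta$ below a threshold depending on $K$ suffices. For larger caps the conjecture is false: Alfonseca, Nazarov, Ryabogin, Stancu and Yaskin \cite{ANRSY} constructed counterexamples in the plane. It does hold for centrally symmetric planar bodies and for centrally symmetric bodies of revolution, by recent work of Stancu \cite{St26}.

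Since one cap volume is not enough in general, one may ask whether an interval of cap volumes is enough when that interval stays away from $0$. This question was studied by Fish, Ryabogin, Sun and Yaskin \cite[Theorems 5.1 and 5.2]{FRSY}, whose results we quote from \cite{St26}. They proved that $K$ is an ellipsoid if $K_\delta=\lambda(\delta)K$ on an open interval, in two cases: when $n=2$, and when $K$ is $C^\infty$ and origin-symmetric and the interval has the form $(\delta_1,|K|/2)$. We answer the question for all convex bodies in all dimensions, and replace the interval by an arbitrary infinite set.

\subsection{Main results}

There are three theorems. The first is used to prove the second, and the second is the starting point for the third, which is our main result.

\subsubsection{\textbf{A concavity property of Ulam floating bodies}}

We measure how far the barycenter of a cap lies from a supporting hyperplane of $\mathrm M_\delta(K)$ with a different normal.

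\begin{thm}\label{thm:concave}
Let $K\subseteq\R^n$ be a convex body and let $\xi,\eta$ be linearly independent. For $-h_K(-\xi)<s<h_K(\xi)$ put $\delta=V(\xi,s)$ and
\[
G(s)=\delta\big(h_{\mathrm M_\delta(K)}(\eta)-\ip{c(\xi,\delta)}\eta\big).
\]
Then $G>0$ and $G^{1/(n+1)}$ is concave. It is strictly concave if $K$ is strictly convex.
\end{thm}

This is a finite-difference version of Hadwiger's concavity theorem \cite{Ha} for moments of inertia, which for parallel sections corresponds to the limit $\eta\to\xi$.

\subsubsection{\textbf{Smoothness}}

Without central symmetry, $K_\delta$ may have corners, and a hyperplane cutting off volume $\delta$ need not touch it. Two homothetic floating bodies rule this out.

\begin{thm}\label{thm:smooth}
Suppose that $\Hom(K)$ has at least two elements. Then $\partial K$ is $C^\infty$ with positive Gauss curvature, and $q(\cdot,\delta)=h_{K_\delta}$ for every $\delta\in\Hom(K)$.
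\end{thm}

For centrally symmetric bodies one element suffices \cite[Section 2]{St26}. Once corners are excluded, we follow Stancu in using Hadwiger's theorem to obtain positive curvature.

\subsubsection{\textbf{A characterization of ellipsoids}}

\begin{thm}\label{thm:main}
Let $K\subseteq\R^n$, $n\ge2$, be a convex body. If $K_\delta$ is homothetic to $K$ for infinitely many values of $\delta$, then $K$ is an ellipsoid.
\end{thm}

\begin{cor}
If $K_\delta$ is homothetic to $K$ for all $\delta$ in a nonempty open interval, then $K$ is an ellipsoid.
\end{cor}

By \cite{ANRSY}, one cannot replace ``infinitely many'' by ``one'' in Theorem \ref{thm:main}. Our method gives no bound on the size of the finite set $\Hom(K)$, and it does not decide the conjecture for a single $\delta$ and symmetric bodies when $n\ge3$.

The idea of the proof is as follows. At a positive accumulation point of $\Hom(K)$, the homothety holds to infinite order in $\delta$. If $\partial K$ were analytic, it would therefore persist down to $\delta=0$, where it forces $K$ to be an ellipsoid. It is enough for this that $\partial K$ be quasianalytic, and we prove that it is. The function $V$ is essentially a Radon transform, and the indicator of $K$ is constant near the barycenter of each section. This is the situation in which Boman and Quinto \cite{BQ} use microlocal analyticity, and our argument is related to Boman's theorem \cite{Bo} on distributions that are flat along an analytic submanifold. Those results do not apply here, because the family of cutting hyperplanes is not known to be analytic. Instead we approximate this family by a polynomial one and improve the bounds on derivatives in several rounds.

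\subsection{Notation}

We write $h=h_K$, extended to be $1$-homogeneous, and assume that the origin is an interior point of $K$. The Euclidean norm is $\|\cdot\|$, and $\|D^jf\|$ is the norm of the $j$th derivative as a multilinear map. A pair $(\xi,s)$ is \emph{secant} if the hyperplane $\{\ip y\xi=s\}$ meets the interior of $K$. In that case $S(\xi,s)$ is the section of $K$ by this hyperplane, $m(\xi,s)$ is its barycenter, and $A(\xi,s)=\mathrm{vol}_{n-1}(S(\xi,s))/\|\xi\|$. We put $\widehat u(\zeta)=\int u(\xi)e^{-\ii\ip\zeta\xi}\,d\xi$.

Section \ref{sec:prop} contains the proofs of Theorems \ref{thm:concave} and \ref{thm:smooth}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Properties of floating bodies}\label{sec:prop}

\subsection{Basic properties}

Let $H(\xi,\delta)=\delta h_{\mathrm M_\delta(K)}(\xi)=\int_{\mathcal C(\xi,\delta)}\ip y\xi\,dy$. The following formulas come from \cite[Lemma 5]{MR} and the proof of \cite[Theorem 1.2]{HSW}. They are collected in this form in \cite[Section 2]{St26}.

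\begin{fact}\label{fact:der}
On secant pairs, $V$ is $C^1$, with $\nabla_\xi V=Am$ and $\partial_sV=-A$. With $A$, $m$ and $S$ evaluated at $(\xi,q(\xi,\delta))$, we have
\begin{gather}
\nabla_\xi q=m,\qquad \partial_\delta q=-\frac1A,\qquad \partial_\delta\big(\delta c(\xi,\delta)\big)=m,\qquad \partial_\delta H=q,\label{eq:first}\\
D_\xi^2H[v,v]=\frac1{\|\xi\|}\int_{S}\ip{y-m}v^2\,dy.\label{eq:hess}
\end{gather}
If $\partial K$ is $C^k$, $k\ge1$, then the moments of $S(\xi,s)$ are $C^k$ functions of $(\xi,s)$. Consequently $V$ and $q$ are $C^{k+1}$.
\end{fact}

We also use Hadwiger's theorem \cite{Ha}; see \cite[Lemma 3]{St26}.

\begin{fact}\label{fact:had}
For a convex body $L\subseteq\R^{n-1}$ and $v\neq0$, let $I_v(L)=\min_b\int_L(\ip yv-b)^2dy$. Then $I_v^{1/(n+1)}$ is concave under Minkowski addition.
\end{fact}

If $K$ is strictly convex, a proper Minkowski combination of two distinct parallel sections lies in the relative interior of the intermediate section. Hence $s\mapsto I_v(S(\xi,s))^{1/(n+1)}$ is then strictly concave for $0\ne v\perp\xi$.

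\subsection{Concavity}

The proof below matches the proportions of two volumes before applying the Brunn--Minkowski inequality, a device familiar from the Hadwiger--Ohmann proof of that inequality.

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Consider the compact convex sets
\begin{align*}
E_+(s,b)&=\{(y,u)\in K\times\R:\ip y\xi\le s,\ b\le u\le\ip y\eta\},\\
E_-(s,b)&=\{(y,u)\in K\times\R:\ip y\xi\ge s,\ \ip y\eta\le u\le b\},
\end{align*}
and let $F_\pm(s,b)$ be their $(n+1)$-dimensional volumes. With $\delta=V(\xi,s)$,
\[
F_+(s,b)+F_-(s,b)=\int_K(\ip y\eta-b)_+\,dy+b\delta-\delta\ip{c(\xi,\delta)}\eta .
\]
The right side is convex in $b$, with derivative $\delta-V(\eta,b)$. Therefore
\begin{equation}\label{eq:min}
G(s)=\min_b\big(F_+(s,b)+F_-(s,b)\big),
\end{equation}
and the minimum is attained at $b=q(\eta,\delta)$. At this $b$ both $F_+$ and $F_-$ are positive, since $\mathcal C(\xi,\delta)$ and $\mathcal C(\eta,\delta)$ are distinct caps of equal volume.

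Let $\beta_+(s)$ be the maximum of $\ip y\eta$ on $K\cap\{\ip y\xi\le s\}$, and $\beta_-(s)$ its minimum on $K\cap\{\ip y\xi\ge s\}$. Then $\beta_-(s)<\beta_+(s)$. As $b$ runs over $[\beta_-(s),\beta_+(s)]$, the proportion $F_+/(F_++F_-)$ decreases continuously and strictly from $1$ to $0$.

Fix $s_0\ne s_1$ and $0<t<1$. Put $s=(1-t)s_0+ts_1$, let $b$ be the minimizer in \eqref{eq:min} for this $s$, and put
\[
W=\big((1-t)G(s_0)^{1/(n+1)}+tG(s_1)^{1/(n+1)}\big)^{n+1}.
\]
For $r\in[0,1]$ let $b_i(r)\in[\beta_-(s_i),\beta_+(s_i)]$ be the point at which the proportion for $s_i$ equals $r$. Set $b(r)=(1-t)b_0(r)+tb_1(r)$. We have
\begin{equation}\label{eq:incl}
(1-t)E_\pm(s_0,b_0(r))+tE_\pm(s_1,b_1(r))\subseteq E_\pm(s,b(r)).
\end{equation}
By \eqref{eq:min} and the Brunn--Minkowski inequality,
\begin{equation}\label{eq:BM}
F_+(s,b(r))\ge rW,\qquad F_-(s,b(r))\ge(1-r)W.
\end{equation}
If $b\ge b(0)$, then $G(s)>F_-(s,b)\ge F_-(s,b(0))\ge W$. Likewise $G(s)>W$ if $b\le b(1)$. Otherwise $b=b(r)$ for some $r\in(0,1)$, and adding the inequalities \eqref{eq:BM} gives $G(s)\ge W$.

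It remains to prove strict inequality in the last case when $K$ is strictly convex. Take $y\in\partial K$ with $\ip y\xi=s$. The point $(y,b)$ belongs to $E_+(s,b)$ or to $E_-(s,b)$. It does not belong to the left side of \eqref{eq:incl}, because $y$ is an extreme point of $K$ and $s$ lies strictly between $s_0$ and $s_1$. So one of the inclusions is strict, and so is the corresponding inequality in \eqref{eq:BM}.
\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\delta_1\ne\delta_2$ belong to $\Hom(K)$. Call $\xi\in\Sph$ \emph{active} at $x\in\partial K_\delta$ if $\ip x\xi=q(\xi,\delta)$. By compactness, every boundary point has an active direction. If $\xi$ is active at $x$, the nonnegative function $q(\cdot,\delta)-\ip x\cdot$ vanishes at $\xi$, so by \eqref{eq:first}
\begin{equation}\label{eq:contact}
x=m(\xi,q(\xi,\delta)).
\end{equation}
Thus every boundary point of $K_{\delta_1}$ is exposed. Hence $K_{\delta_1}$ and $K$ are strictly convex, as was observed in \cite{SW94}.

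Suppose that $K$ has more than one unit normal at $x\in\partial K$. The normal cone at $x$ is spanned by the limits of normals at regular points tending to $x$; see \cite[Theorem 25.6]{Ro}. So two such limits $\xi,\eta$ are linearly independent. Let $x_i\in\partial K_{\delta_i}$ be the image of $x$ under the homothety. The normal at a regular point of $K_{\delta_i}$ is active, and this property passes to limits. Hence $\xi$ and $\eta$ are both active at $x_i$. By \eqref{eq:first} and \eqref{eq:contact}, the function $G$ of Theorem \ref{thm:concave} satisfies
\[
\frac{dG}{d\delta}\Big|_{\delta=\delta_i}=q(\eta,\delta_i)-\ip{x_i}\eta=0,\qquad i=1,2.
\]
The strictly concave function $G^{1/(n+1)}$ then has two critical points, which is impossible. Therefore $\partial K$ is $C^1$. For $\delta\in\Hom(K)$ every normal of $K_\delta$ is now active, that is,
\begin{equation}\label{eq:hom}
q(\xi,\delta)=h_{K_\delta}(\xi)=\lambda_\delta h(\xi)+\ip{a_\delta}\xi,\qquad\lambda_\delta>0 .
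\end{equation}

By Fact \ref{fact:der}, $q$ and $h$ are $C^2$. For orthonormal $\xi,v$, formulas \eqref{eq:first}, \eqref{eq:hess} and \eqref{eq:hom} give
\[
\frac{d}{d\delta}I_v\big(S(\xi,q(\xi,\delta))\big)\Big|_{\delta=\delta_i}=\lambda_{\delta_i}D^2h(\xi)[v,v],\qquad i=1,2.
\]
The strictly concave function described after Fact \ref{fact:had} cannot have two critical points, so $D^2h(\xi)[v,v]>0$.

Finally, suppose that $\partial K$ is $C^k$, $k\ge1$. Then $h$ is $C^{k+1}$ by Fact \ref{fact:der} and \eqref{eq:hom}. Let $g_K$ be the gauge function of $K$. The function $g_K^2/2$ is the Legendre transform of $h^2/2$, whose Hessian is positive definite. Hence $g_K$ and $\partial K$ are $C^{k+1}$, and induction completes the proof.
\end{proof}

\section{Homothety and quasianalyticity}\label{sec:main}

In this section $\Hom(K)$ is infinite, so Theorem \ref{thm:smooth} applies. Until Section \ref{sec:end} we also assume that $\Hom(K)$ has an accumulation point $\delta_0>0$. Since $K_\delta$ is empty for $\delta>|K|/2$, we have $\delta_0\le|K|/2$.

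Using the standard basis $e_1,\dots,e_n$, define for $0<\delta<|K|$
\begin{gather*}
\lambda(\delta)=\frac{q(e_1,\delta)+q(-e_1,\delta)}{h(e_1)+h(-e_1)},\qquad \ip{a(\delta)}{e_i}=q(e_i,\delta)-\lambda(\delta)h(e_i),\\
E(\xi,\delta)=q(\xi,\delta)-\lambda(\delta)h(\xi)-\ip{a(\delta)}\xi .
\end{gather*}
By \eqref{eq:hom}, $E(\cdot,\delta)=0$ for $\delta\in\Hom(K)$. By Rolle's theorem,
\begin{equation}\label{eq:flat}
\text{$E$ and all its partial derivatives vanish on $\{\delta=\delta_0\}$.}
\end{equation}
Note that $\lambda'<0$, because $\partial_\delta q<0$. Write $q_0=q(\cdot,\delta_0)$.

The letters $c,C$ denote positive constants that depend only on $K$ and $\delta_0$ and may vary between occurrences.

\subsection{Preliminary results}

For a map $f$ that is smooth near $x$ and for $k\ge3$, let $\rho_k(f,x)$ be the least $\rho\ge1$ such that
\[
\|D^jf(x)\|\le j!\,\rho^{j-2},\qquad 3\le j\le k .
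\]
We omit $x$ when it is clear from the context. Our aim is to bound the nondecreasing sequence
\[
\rho_k=\sup_{\xi\in\Sph}\rho_k(h,\xi).
\]

\begin{lem}\label{lem:closure}
Let $F$ be obtained from smooth maps by a composition, by the implicit function theorem, or by a Legendre transform. If the given maps satisfy $\rho_k\le\rho$ at the relevant points, then $\rho_k(F)\le C'\rho$. The constant $C'$ depends only on the dimensions, on bounds for first and second derivatives, and on the norm of the inverse of the Jacobian or Hessian involved. In particular it does not depend on $k$.
\end{lem}

\begin{proof}
The $k$-jet of $F$ depends only on the $k$-jets of the given maps, so we may replace these by their Taylor polynomials of degree $k$. On a complex ball of radius $\eps/\rho$, with $\eps$ small, their second derivatives differ by $O(\eps)$ from the values at the center. It follows that $F$ is holomorphic, with bounded second derivatives, on a complex ball of radius comparable to $1/\rho$. Cauchy's estimates for $D^2F$ give the claim.
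\end{proof}

The lemma also covers products, quotients and roots, which are compositions with fixed analytic maps.

\begin{lem}\label{lem:crude}
On each compact subset of their domains, $V$, $m$ and $q$ satisfy $\rho_k(\cdot)\le C'\rho_k$, where $C'$ does not depend on $k$. Moreover, $\rho_k\le C^k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:closure}, $\rho_k(g_K)\le C\rho_k$ on $\partial K$. Fix a secant pair $(\xi_1,s_1)$ with $\|\xi_1\|=1$. For $(\xi,s)$ nearby, let $p$ be the point of the line $m(\xi_1,s_1)+\R\xi_1$ with $\ip p\xi=s$. For a unit vector $\omega\perp\xi_1$, put $\omega_\xi=\omega-\ip\omega\xi\xi_1/\ip{\xi_1}\xi$, and let $r>0$ solve $g_K(p+r\omega_\xi)=1$. Since $p$ is an interior point of $K$, the implicit function theorem applies to this equation, uniformly in $\omega$. In polar coordinates,
\[
A=\frac1{\ip{\xi_1}\xi}\int\frac{r^{n-1}}{n-1}\,d\omega,\qquad
Am=\frac1{\ip{\xi_1}\xi}\int\Big(\frac{r^{n-1}}{n-1}\,p+\frac{r^n}n\,\omega_\xi\Big)d\omega .
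\]
The first assertion now follows from Lemma \ref{lem:closure} and Fact \ref{fact:der}.

Fix $\delta\in\Hom(K)$. By \eqref{eq:first} and \eqref{eq:hom},
\[
\lambda_\delta\nabla h(\xi)=m\big(\xi,\lambda_\delta h(\xi)+\ip{a_\delta}\xi\big)-a_\delta .
\]
Hence $\rho_k(\nabla h)\le C\rho_k$ on $\Sph$. In particular $\|D^{k+1}h\|\le k!(C\rho_k)^{k-2}$ there, and so $\rho_{k+1}\le C\rho_k$.
\end{proof}

The bound $\rho_k\le C^k$ is far from quasianalyticity. To improve it we use the following setting. Let $k$ be an integer and $R$ a real number with
\begin{equation}\label{eq:kR}
k\ge C_0,\qquad R\ge\max\{C_0,\rho_k\}.
\end{equation}
Here $C_0$ is a large constant. It will be increased finitely many times, and the other constants in Lemmas \ref{lem:osc}, \ref{lem:normal} and Proposition \ref{prop:step} do not depend on it. Put
\[
d=R^{-3},\qquad Q=R^{k/2}.
\]
For $\xi_0\in\Sph$, let $B$ be the real ball of radius $d$ about $\xi_0$. Let $q_*$ be the Taylor polynomial of $q_0$ of degree $k-1$ at $\xi_0$, and let $m_0=\nabla q_0(\xi_0)$. By \eqref{eq:flat}, $q_0$ is a multiple of $h$ plus a linear function. Hence
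\begin{equation}\label{eq:taylor}
|q_*-q_0|\le Q^{-2}\quad\text{and}\quad\rho_j(q_*)\le CR\ \text{ for all }j\qquad\text{on }B,
\end{equation}
and $\|\nabla q_*-m_0\|\le Cd$ on the complex ball $\widetilde B$ of radius $3d$ about $\xi_0$. We study
\[
f(\xi,z)=V(\xi,q_*(\xi)+z),\qquad f_l(\xi)=\partial_z^lf(\xi,0).
\]
For each $M\ge2$ choose $\chi_M\in C_c^\infty(B)$ with $0\le\chi_M\le1$, equal to $1$ where $\|\xi-\xi_0\|\le d/2$, and such that $\|D^j\chi_M\|\le(CM/d)^j$ for $j\le M$; see \cite[Theorem 1.4.2]{Ho}.

The point $m_0$ is the barycenter of a section, so it lies in the interior of $K$, uniformly in $\xi_0$. Let $g$ be the gauge function of $K-m_0$. For $\zeta\in\R^n$ and $\sigma\in\R$ put
\[
\sigma_+=g(\zeta),\qquad\sigma_-=-g(-\zeta),\qquad\Delta(\sigma)=\min\{|\sigma-\sigma_+|,|\sigma-\sigma_-|\}.
\]
Thus $c\|\zeta\|\le|\sigma_\pm|\le C\|\zeta\|$. The next lemma says that the part of $f$ with frequency $\zeta$ in $\xi$ has frequency close to $\sigma_+$ or $\sigma_-$ in $z$.

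\begin{lem}\label{lem:osc}
Let $\psi$ be holomorphic on $\widetilde B$ with $|\psi|\le1$, and let $\zeta\in\R^n$. There is a function $\Phi$ on $\R$ with $|\Phi|\le C$ such that
\begin{equation}\label{eq:rep}
\widehat{\chi_M\psi f_l}(\zeta)=\int(-\ii\sigma)^l\Phi(\sigma)\,d\sigma,\qquad0\le l\le M-2,
\end{equation}
and, for a suitable constant $C_1\ge1$,
\begin{equation}\label{eq:decay}
|\Phi(\sigma)|\le C\Big(\frac{CM}{d\,\Delta(\sigma)}\Big)^M\qquad\text{if }\ \Delta(\sigma)\ge C_1(1+d\|\zeta\|).
\end{equation}
In particular, $\big|\int\chi_M\psi f_l\,d\xi\big|\le(CM/d)^{l+1}$ for $0\le l\le M-2$.
\end{lem}

\begin{proof}
For a large constant $L$ we have $f(\xi,z)=\int_0^LA(\xi,q_*(\xi)+z+u)\,du$ when $\xi\in B$ and $|z|\le1$. The right side has compact support in $z$. Multiply it by $\chi_M\psi e^{-\ii\ip\zeta\xi}$, integrate in $\xi$, and take the Fourier transform in $z$. Fourier inversion shows that \eqref{eq:rep} holds, once \eqref{eq:decay} is proved, with
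\[
\Phi(\sigma)=\frac1{2\pi}\int_0^Le^{-\ii\sigma u}du\int_K\int\chi_M\psi\,e^{\ii\varphi}\,d\xi\,dy,\qquad
\varphi=\sigma\big(\ip y\xi-q_*(\xi)\big)-\ip\zeta\xi .
\]
Clearly $|\Phi|\le C$. Assume that $\Delta=\Delta(\sigma)\ge C_1(1+d\|\zeta\|)$, and put $p=\sigma(y-m_0)-\zeta$.

If $|\sigma|\le c\|\zeta\|$, with $c$ small, then $\|p\|\ge\|\zeta\|/2\ge c\Delta$ for all $y\in K$. Otherwise $|\sigma|\ge c\Delta\ge c$, and we use the divergence theorem:
\[
\int_Ke^{\ii\sigma\ip y\xi}dy=\frac1{\ii\sigma\sum_j\xi_j^2}\int_{\partial K}e^{\ii\sigma\ip y\xi}\ip\xi{\mathbf n(y)}\,dy,
\]
where $\mathbf n$ is the outer unit normal. This changes $\psi$ by a bounded holomorphic factor and restricts $y$ to $\partial K$, where $g(y-m_0)=1$. Since $g$ is Lipschitz, $|\sigma-\sigma_+|\le C\|p\|$ if $\sigma>0$, and $|\sigma-\sigma_-|\le C\|p\|$ if $\sigma<0$. So $\|p\|\ge c\Delta$ in this case as well.

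Let $e=p/\|p\|$. Since $d|\sigma|\le d\Delta+Cd\|\zeta\|\le(d+C/C_1)\Delta$, for $C_0$ and $C_1$ large we have
\[
|\partial_e\varphi|\ge\|p\|-Cd|\sigma|\ge\|p\|/2\qquad\text{on }\widetilde B.
\]
Integrate by parts $M$ times in the direction $e$. The new amplitude is obtained by applying the operator $U\mapsto\partial_e(\ii U/\partial_e\varphi)$ to the old one $M$ times. To estimate it at $\xi\in B$, work on the complex disc $\{\xi+ue:|u|\le d\}$, and replace $\chi_M$ by its Taylor polynomial of degree $M$ in $u$. This does not change the value at $\xi$, and the polynomial is bounded by $e^{CM}$ on the disc. Apply Cauchy's estimate $M$ times, decreasing the radius by $d/M$ each time. We obtain the bound $C(CM/(d\|p\|))^M$, which proves \eqref{eq:decay}. The last assertion is the case $\zeta=0$, in which $\Delta(\sigma)=|\sigma|$.
\end{proof}

\subsection{Growth of derivatives}

Lemma \ref{lem:osc} bounds averages of $f_l$. The homothety prevents $f_l$ from oscillating, and so turns these bounds into pointwise ones. The point of the next lemma is that $N$ may be much larger than $k$.

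\begin{lem}\label{lem:normal}
Assume \eqref{eq:kR}, and let $N\ge16$ satisfy $\max\{N,\rho_N\}\le R^{k/32}$. Then for every $\xi_0\in\Sph$,
\[
|f_l|\le l!\,R^{Cl}\quad\text{on }B,\qquad1\le l\le N/2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: transport equations.} Define
\[
v(\xi,z)=V(\xi,q_0(\xi)+z),\qquad w(\xi,z)=\nabla_\xi q(\xi,v)-\nabla q_0(\xi),\qquad\Lambda(\xi,z)=\lambda(v)-\lambda(\delta_0).
\]
Thus $w=m(\xi,q_0+z)-m(\xi,q_0)$. By Fact \ref{fact:der}, the vector fields $X=\nabla_\xi+w\,\partial_z$ annihilate $v$, and hence also $\Lambda$. Consequently $Xw=D_\xi^2q(\xi,v)-D^2q_0$. By \eqref{eq:flat}, this agrees with $\Lambda D^2h$ to infinite order at $z=0$.

Let $v_l,w_l,\Lambda_l$ be the coefficients of $z^l$ in the Taylor series at $z=0$. They are homogeneous of degree $-l$ in $\xi$, and $w_0=0$. For $l\ge1$ we obtain
\begin{equation}\label{eq:transport}
\begin{aligned}
\nabla v_l&=-\sum_{r=1}^l(l+1-r)\,v_{l+1-r}\,w_r,\\
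Dw_l&=\Lambda_lD^2h-\sum_{r=1}^l(l+1-r)\,w_{l+1-r}\otimes w_r,\\
\nabla\Lambda_l&=-\sum_{r=1}^l(l+1-r)\,\Lambda_{l+1-r}\,w_r .
\end{aligned}
\end{equation}

\emph{Step 2: a minimal bound.} With maxima taken over $\Sph$, put
\[
\alpha_l=l^4\max|v_l|,\qquad\beta_l=l^3\max\|w_l\|,\qquad\gamma_l=l^2\max|\Lambda_l| .
\]
Let $b\in(0,1)$ be a small constant and $P_0=R^{C_2}$ with $C_2$ a large constant, both fixed below. For $C_0$ large we have $P_0\le Q$ and $C\max\{N,\rho_N\}\le Q^{1/8}$. Moreover, by Lemmas \ref{lem:closure} and \ref{lem:crude},
\begin{equation}\label{eq:rough}
\alpha_l+\beta_l+\gamma_l\le\tfrac b2\,Q^{l/8},\qquad2\le l\le N .
\end{equation}
For $P\in[P_0,Q]$ put $\mu_l=\max\{P^{l-1},Q^{l-N/2}\}$. Then
\begin{equation}\label{eq:mu}
\mu_r\,\mu_{l+1-r}\le\mu_l\quad(1\le r\le l),\qquad\mu_{l+1}\le Q\mu_l .
\end{equation}
Let $P$ be the least number in $[P_0,Q]$ for which
\begin{equation}\label{eq:boot}
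\alpha_l+\beta_l+\gamma_l\le b\mu_l,\qquad2\le l\le N .
\end{equation}
It exists, since $P=Q$ has this property by \eqref{eq:rough}. We show that \eqref{eq:boot} holds with $b\mu_l/2$ on the right side, which forces $P=P_0$. For $l\ge3N/4$ this follows from \eqref{eq:rough}. So fix $2\le l\le3N/4$, and write $Y=b\mu_l$.

In \eqref{eq:transport} separate the terms $r=1$ and $r=l$. For the others use \eqref{eq:mu}, \eqref{eq:boot} and
\[
\sum_{r=1}^l r^{-3}(l+1-r)^{-t}\le Cl^{-t},\qquad t=1,2,3 .
\]
This gives, with $C$ independent of $b$,
\begin{equation}\label{eq:lin}
\|\nabla v_l+v_1w_l\|\le\frac{C(\alpha_l+bY)}{l^3},\qquad
\|Dw_l-\Lambda_lD^2h\|\le\frac{C(\beta_l+bY)}{l^2},
\end{equation}
as well as
\begin{equation}\label{eq:lip}
\|\nabla v_l\|\le CYl^{-3},\qquad\|Dw_l\|\le CYl^{-2},\qquad\|\nabla\Lambda_l\|\le CYl^{-1}.
\end{equation}
These hold on $\Sph$, and by homogeneity also within distance $1/l$ of $\Sph$.

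\emph{Step 3: the bound on $\alpha_l$.} For $\xi\in B$, Taylor's formula in $z$, with Lemma \ref{lem:crude} and \eqref{eq:taylor}, gives
\[
\Big|\frac{f_l(\xi)}{l!}-\sum_{r=0}^{N-l-1}\binom{l+r}{l}v_{l+r}(\xi)\big(q_*(\xi)-q_0(\xi)\big)^r\Big|
\le2^NQ^{N/8}Q^{-2(N-l)} .
\]
Multiply by $\|\xi\|^l$. The right side becomes at most $Q^{-N/4}\le Q^{-4}$. By \eqref{eq:mu} and \eqref{eq:boot}, the term with index $r\ge1$ becomes at most $(2N/Q)^rYl^{-4}$. Since $N\le Q^{1/8}$ and $Y\ge b$, we get
\begin{equation}\label{eq:transfer}
\Big|\|\xi\|^l\,\frac{f_l(\xi)}{l!}-v_l\Big(\frac\xi{\|\xi\|}\Big)\Big|\le Q^{-1/2}Yl^{-4},\qquad\xi\in B .
\end{equation}

Fix a Schwartz function $\Theta\ge0$ with $\Theta(0)>0$ whose Fourier transform has compact support. Consider the measure
\[
\chi_{l+2}(\xi)\,\Theta\big(l(\xi-\xi_0)/d\big)\,d\xi .
\]
Its mass is at least $c(d/l)^n$, and the average of $\|\xi-\xi_0\|$ with respect to it is at most $Cd/l$. The function $\|\xi\|^l\,\Theta(l(\xi-\xi_0)/d)$ extends holomorphically to $\widetilde B$, where it is bounded by $C^l$. By the last assertion of Lemma \ref{lem:osc}, the average of $\|\xi\|^lf_l/l!$ is therefore at most $R^{Cl}$ in absolute value. By \eqref{eq:lip}, the average of $v_l(\xi/\|\xi\|)$ differs from $v_l(\xi_0)$ by at most $CdYl^{-4}$. As $\xi_0$ is arbitrary, \eqref{eq:transfer} yields
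\[
\alpha_l\le l^4R^{Cl}+C(d+Q^{-1/2})Y .
\]
Since $l\ge2$ and $Y\ge bR^{C_2(l-1)}$, we can fix $C_2$ so that
\begin{equation}\label{eq:alpha}
\alpha_l\le\frac{C}{bR}\,Y .
\end{equation}

\emph{Step 4: the bounds on $\beta_l$ and $\gamma_l$.} Let $\xi\in\Sph$ and $0<\eps_1,\eps_2<1$. Integrate the first estimate in \eqref{eq:lin} along a segment of length $\eps_1/l$ that starts at $\xi$ in the direction of $w_l(\xi)$. By \eqref{eq:lip}, $v_1w_l$ varies by at most $C\eps_1Yl^{-3}$ on this segment. Since $|v_1|=A\ge c$ on $\Sph$, we obtain
\[
\beta_l\le C\big(\alpha_l/\eps_1+\eps_1Y+bY\big).
\]
Likewise, integrate the second estimate along a segment of length $\eps_2/l$ in a unit direction $e\perp\xi$. Since $D^2h(\xi)[e,e]\ge c$, we obtain
\[
\gamma_l\le C\big(\beta_l/\eps_2+\eps_2Y+bY\big).
\]
Choose $\eps_2$ small, then $\eps_1$ and $b$ small in terms of $\eps_2$, and finally $C_0$ large. With \eqref{eq:alpha}, we arrive at $\alpha_l+\beta_l+\gamma_l\le Y/2$, as required.

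Thus $P=P_0$, and $\mu_l=P_0^{\,l-1}$ for $l\le N/2$. The lemma follows from \eqref{eq:boot} and \eqref{eq:transfer}, the case $l=1$ being trivial.
\end{proof}

Next we pass from derivatives in $z$ to all derivatives.

\begin{prop}\label{prop:step}
Assume \eqref{eq:kR}, and let $j,\theta\ge C_0$ be integers such that
\begin{equation}\label{eq:hyp}
\rho_{3j}\le R^{\theta/C_0},\qquad\max\{8\theta j,\ \rho_{8\theta j}\}\le R^{k/32}.
\end{equation}
Then $\rho_{j-1}\le(\theta R)^C$.
\end{prop}

\begin{proof}
Fix $\xi_0\in\Sph$. Let $l\ge0$ and a multi-index $\alpha$ have total order $p=|\alpha|+l$, with $3n\le p\le j$. We claim that
\begin{equation}\label{eq:claim}
|\partial^\alpha f_l(\xi_0)|\le p!\,(\theta R)^{Cp}.
\end{equation}
Put $\nu=\theta p$, $M=5\nu$ and $\chi=\chi_M$. Lemma \ref{lem:normal} applies with $N=8\nu$ and gives
\begin{equation}\label{eq:jets}
|f_r|\le C(4\nu R^C)^r\quad\text{on }B,\qquad0\le r\le4\nu .
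\end{equation}

\emph{Step 1: a Fourier estimate.} Let $Z_1=\nu R^{C_3}$, where $C_3$ is a large constant. We show that
\begin{equation}\label{eq:fourier}
|\widehat{\chi f_l}(\zeta)|\le R^{-\nu}\|\zeta\|^{l+1}\qquad\text{for }\|\zeta\|\ge Z_1 .
\end{equation}
Let $\Pi_0(\sigma)=(1-\sigma/\sigma_+)^\nu(1-\sigma/\sigma_-)^\nu$. Let $\Pi$ be the product of $\Pi_0$ and the Taylor polynomial of $1/\Pi_0$ of degree $\nu-1$ at $0$. Since $|\sigma_\pm|$ is comparable to $\|\zeta\|$, Cauchy's estimates give
\begin{gather*}
\Pi(\sigma)=1+\sum_{r=\nu}^{3\nu}\pi_r\sigma^r,\qquad|\pi_r|\le C^\nu\|\zeta\|^{-r},\\
|\Pi(\sigma)|\le C^\nu\Big(\frac{\Delta(\sigma)}{\|\zeta\|}\Big)^\nu\Big(1+\frac{|\sigma|}{\|\zeta\|}\Big)^{2\nu}.
\end{gather*}
Apply Lemma \ref{lem:osc} with $\psi=1$. As $l+3\nu\le4\nu\le M-2$, formula \eqref{eq:rep} gives
\[
|\widehat{\chi f_l}(\zeta)|\le\int|\sigma|^l\,|\Pi(\sigma)\Phi(\sigma)|\,d\sigma+\sum_{r=\nu}^{3\nu}|\pi_r|\,|\widehat{\chi f_{l+r}}(\zeta)| .
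\]
By \eqref{eq:jets}, the sum is at most $(Cd)^\nu\|\zeta\|^l$ if $C_3$ is large.

In the integral write $x=\Delta(\sigma)/(d\|\zeta\|)$. Where $x\le2C_1$, we have $|\sigma|\le C\|\zeta\|$ and $|\Pi|\le(Cd)^\nu$. Where $x>2C_1$, we have $|\sigma|\le Cx\|\zeta\|$, and hence $|\sigma|^l|\Pi|\le C^\nu\|\zeta\|^lx^{4\nu}$. In that range \eqref{eq:decay} gives
\[
|\Phi(\sigma)|\le C\Big(\frac{CM}{d^2\|\zeta\|\,x}\Big)^M\le C\Big(\frac dx\Big)^{5\nu}
\]
if $C_3$ is large. So the integral is at most $(Cd)^\nu\|\zeta\|^{l+1}$. Since $d=R^{-3}$, this proves \eqref{eq:fourier}.

\emph{Step 2: Fourier inversion.} Put $\Gamma=\theta R^{C_4}\max\{R,\rho_{3j}\}$, where $C_4\ge C_3$ is a large constant. By \eqref{eq:taylor} and Lemmas \ref{lem:closure} and \ref{lem:crude}, $\rho_{3j}(f)\le C\max\{R,\rho_{3j}\}$ on $B\times\{0\}$. Integrating by parts $2p$ times, we get
\begin{equation}\label{eq:tail}
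|\widehat{\chi f_l}(\zeta)|\le(p\Gamma)^{2p+l}\|\zeta\|^{-2p}.
\end{equation}
By \eqref{eq:hyp}, $\Gamma^6\le R^\theta$ when $C_0$ is large. Let $Z_2=p\Gamma^3$, so that $Z_2\ge Z_1$. We split the right side of
\[
|\partial^\alpha f_l(\xi_0)|\le\int\|\zeta\|^{|\alpha|}\,|\widehat{\chi f_l}(\zeta)|\,d\zeta
\]
into three parts. By \eqref{eq:jets}, the range $\|\zeta\|\le Z_1$ contributes at most $CZ_1^{p+n}\le p!(\theta R)^{Cp}$. By \eqref{eq:fourier}, the range $Z_1\le\|\zeta\|\le Z_2$ contributes at most
\[
CZ_2^{p+n+1}R^{-\theta p}\le Cp^{p+n+1}(\Gamma^6R^{-\theta})^p\le Cp^{p+n+1}.
\]
By \eqref{eq:tail}, the range $\|\zeta\|\ge Z_2$ contributes at most
\[
CZ_2^{n-p}(p\Gamma)^{2p}=Cp^{p+n}\Gamma^{3n-p}\le Cp^{p+n}.
\]
This proves \eqref{eq:claim}. For $1\le p<3n$, \eqref{eq:claim} follows at once from Lemma \ref{lem:closure} and \eqref{eq:taylor}.

\emph{Step 3: return to $h$.} We have shown that $\rho_j(f,(\xi_0,0))\le(\theta R)^C$. Since $V(\xi,s)=f(\xi,s-q_*(\xi))$ and $V(\xi,q(\xi,\delta))=\delta$, Lemma \ref{lem:closure} gives $\rho_j(q,(\xi_0,\delta_0))\le(\theta R)^C$. By \eqref{eq:flat},
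\[
\lambda'(\delta_0)\,h(\xi)=\partial_\delta q(\xi,\delta_0)-\ip{a'(\delta_0)}\xi,
\]
and $\lambda'(\delta_0)\ne0$. Hence $\rho_{j-1}(h,\xi_0)\le(\theta R)^C$.
\end{proof}

\begin{prop}\label{prop:qa}
We have $\rho_j\le\log j$ for all large $j$.
\end{prop}

\begin{proof}
Let $\ell_j=\log\rho_j$. Proposition \ref{prop:step} says that if $j,k,\theta,R\ge C_0$ and
\[
\ell_k\le\log R,\qquad C_0\,\ell_{3j}\le\theta\log R,\qquad32\max\{\log(8\theta j),\ell_{8\theta j}\}\le k\log R,
\]
then $\ell_{j-1}\le C(\log R+\log\theta)$. We apply this in four stages, always for large $j$.

(i) By Lemma \ref{lem:crude}, $\ell_j=O(j)$. Take $\log R=j^{3/4}$, $k=\lceil j^{7/10}\rceil$ and $\theta=\lceil j^{3/10}\rceil$. The three conditions hold because $0.7<0.75$, $1<1.05$ and $1.3<1.45$. Hence $\ell_j=O(j^{3/4})$.

(ii) Take $\log R=j^{1/2}$, $k=\lceil j^{3/5}\rceil$ and $\theta=\lceil j^{3/10}\rceil$. The conditions hold because $0.45<0.5$, $0.75<0.8$ and $0.975<1.1$. Hence $\ell_j=O(j^{1/2})$.

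(iii) Take $k=\lceil j^{9/10}\rceil$, $\theta=\lceil j^{3/5}\rceil$ and $R=\max\{C_0,\rho_k\}$. The conditions hold because $0.5<0.6$ and $0.8<0.9$. Hence
\[
\ell_{j-1}\le C\big(\ell_{\lceil j^{9/10}\rceil}+\log j\big).
\]
Choose $\tau\ge1$ with $C\,(0.95)^\tau\le1/2$. Induction on $j$ gives $\ell_j=O((\log j)^\tau)$.

(iv) Take $k=\lceil(\log j)^{\tau+1}\rceil$, $\theta=\lceil C_0(1+\ell_{3j})\rceil$ and $R=\max\{C_0,\rho_k\}$. The conditions hold by (iii), and so
\[
\ell_{j-1}\le C\big(1+\ell_{\lceil(\log j)^{\tau+1}\rceil}+\log(1+\ell_{3j})\big).
\]
Inserting the bound from (iii) on the right gives $\ell_j=O((\log\log j)^\tau)$. Inserting this new bound gives $\ell_j=O((\log\log\log j)^\tau)$, which is $o(\log\log j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Let $\mathcal F$ be the finite-dimensional space of functions on $\Sph$ spanned by $h$ and the linear functions. We first show that $q(\cdot,\delta)\in\mathcal F$ for arbitrarily small $\delta>0$. If $\Hom(K)$ accumulates at $0$, this is \eqref{eq:hom}.

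Otherwise $\Hom(K)$ has an accumulation point $\delta_0>0$, and the preceding results apply. Fix $\xi\in\Sph$ and a compact interval $J\subset(0,|K|)$ containing $\delta_0$. The function $E(\xi,\cdot)$ is a finite linear combination of functions $q(\eta,\cdot)$. By Lemma \ref{lem:crude} and Proposition \ref{prop:qa},
\[
|\partial_\delta^jE(\xi,\delta)|\le j!\,(C_J\log j)^j,\qquad\delta\in J,\ j\ge2 .
\]
Since $\sum1/(j\log j)=\infty$, these bounds define a quasianalytic class, by the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}. By \eqref{eq:flat}, $E(\xi,\cdot)$ vanishes to infinite order at $\delta_0$, so it vanishes on $J$. Hence $q(\cdot,\delta)\in\mathcal F$ for all $\delta\in(0,|K|)$.

We conclude as in \cite{SW94}. Let $\kappa(\xi)>0$ be the Gauss curvature of $\partial K$ at the point with normal $\xi$. Comparison with the osculating paraboloid gives
\[
\lim_{\delta\searrow0}\frac{h(\xi)-q(\xi,\delta)}{\delta^{2/(n+1)}}=c_n\,\kappa(\xi)^{1/(n+1)},
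\]
where $c_n>0$ depends only on $n$. A finite-dimensional space is closed under pointwise limits. Hence $\kappa^{1/(n+1)}=th+\ip x\cdot$ for some $t\in\R$ and $x\in\R^n$. Adding the values at $\xi$ and $-\xi$ shows that $t>0$. After translating $K$ by $x/t$, we therefore have $\kappa^{1/(n+1)}=th_K$. By Petty's theorem \cite{Pe} (see also \cite[Section 10.5]{Sch}), a convex body with smooth, positively curved boundary for which $\kappa/h_K^{n+1}$ is constant is an ellipsoid. \qed

\end{document}
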